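\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title{One Singlet Quartet Generates the Spin Eigenstates of Bose Gases with Any Spin $f\geq 5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ho and Yin assembled the angular momentum eigenstates of a spin-$f$ Bose gas from elementary singlet and magnetic units. The number of units required grows faster than any power of $f$. We prove that this growth disappears if a unit may be removed as well as added. For every $f\geq 5/2$ we give one four-particle singlet whose creation and annihilation operators, acting on any one eigenstate, generate all eigenstates with the same $F$, $F_z$ and particle number modulo 4. They also generate every rotationally invariant operator at each particle number.
\end{abstract}

\maketitle

Bose gases with large spin are now available, among them chromium ($f=3$), erbium ($f=6$) and dysprosium ($f=8$)~\cite{exp}. When the atoms share one orbital and the interaction is rotationally invariant, the first step in diagonalizing the Hamiltonian is to construct the states of definite total spin $F$. Ho and Yin~\cite{HoYin} derived a generating function for the number $M_N(F)$ of $N$-particle states $|F,F_z=F\rangle$. From it they read off singlet and magnetic building units whose products span these states. Their description is complete for $f\leq 2$ and partial for $f=3$.

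The difficulty at higher spin is intrinsic. The building units are the generating covariants of a binary form of degree $2f$. For $f=5/2,3,\dots,5$ there are $23$, $26$, $147$, $69$, $476$ and $510$ of them, the last two cases being settled by computer~\cite{LO}. The number of singlet units alone grows faster than any power of $f$~\cite{Kac}. Here we show that a single unit suffices at every $f\geq5/2$, provided that its annihilation operator is used as well.

Annihilation operators have been used in this way before. The algebra of \emph{all} invariant operators acts irreducibly on each multiplicity space~\cite{GW}. For a finite group, Wallach and Levasseur and Stafford showed that this algebra is generated by all the invariant polynomials and their adjoints~\cite{LS}. A theorem of Mendes and Radeschi implies, for integer $f$, that a set of singlets which contains the pair and separates the real rotation orbits yields every singlet under products and removal of pairs~\cite{MR}. Closest to our result are the dualities of Rubenthaler and Levasseur, which use one invariant and its adjoint~\cite{RL}. They require a multiplicity-free representation with a single basic invariant, which among spin-carrying Bose gases means $f=1$. For $f\geq 5/2$ there are $2f-2$ algebraically independent singlets and the multiplicities are unbounded.

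We represent $a_m^\dagger$ by a variable $z_m$ and $a_m$ by $\partial_m=\partial/\partial z_m$, so that states are polynomials on $V=\mathbb C^{2f+1}$. Rotations act by the substitutions $z\to gz$ generated by the spin matrices $J_1,J_2,J_3$. With $J_\pm=J_1\pm iJ_2$ we have $(J_-z)_{m-1}=c_mz_m$, where
\[
c_m=c_{1-m}=\sqrt{(f+m)(f-m+1)} .
\]
The invariant bilinear form $(z,z')=\sum_m(-1)^{f-m}z_mz'_{-m}$ is symmetric for integer $f$ and antisymmetric for half-integer $f$. Our unit is the quartet $\Theta^\dagger=p(z)$ with
\begin{equation}
p=\sum_{a,b}(z,J_aJ_bz)^2\quad(f\text{ integer}),\qquad
p=\sum_{a}(z,J_az)^2\quad(f\text{ half-integer}).
\label{quartet}
\end{equation}
Its coefficients are real, so $\Theta=p(\partial)$. For $\nu=0,1,2,3$, let ${\cal H}_{F,\nu}$ be the span of the states $|F,F\rangle$ with $N\equiv\nu \pmod 4$.

\medskip\noindent
{\bf Theorem.} {\em Let $f\geq5/2$.

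(a) The products of $\Theta$ and $\Theta^\dagger$, applied to any one nonzero state of ${\cal H}_{F,\nu}$ with definite $N$, span ${\cal H}_{F,\nu}$.

(b) For each $N$, every rotationally invariant operator on the $N$-particle space is a linear combination of products that contain equally many factors $\Theta$ and $\Theta^\dagger$.

(c) An operator that commutes with $\hat N$, $\Theta$ and $\Theta^\dagger$ preserves $F$. On the multiplets with given $F$ and $\nu$ it acts by one and the same matrix on the label $F_z$.}
\medskip

Section (I) derives the theorem from four properties (A)--(D) of $p$. These are proved for integer spins in (II) and for half-integer spins in (III). Section (IV) gives the resulting form of the eigenstates.

\bigskip
{\em (I.1) Outline of the Method}:
Fix $\nu$ and a finite-dimensional unitary representation $U$ of $SU(2)$. Let ${\cal M}(U)$ be the span of the homogeneous polynomial maps $\psi:V\to U$ of degree $N\equiv\nu\pmod4$ with $\psi(gz)=g\psi(z)$. When $U$ is the spin-$F$ representation $U_F$, the components of $\psi$ form a multiplet, and ${\cal M}(U_F)\cong{\cal H}_{F,\nu}$. Call a subspace of ${\cal M}(U)$ \emph{stable} if it is spanned by homogeneous elements and preserved by $\Theta$ and $\Theta^\dagger$.

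\medskip\noindent
{\bf Proposition.} {\em Every stable subspace ${\cal M}'$ equals ${\cal M}(U')$ for a subrepresentation $U'\subset U$.}
\medskip

Taking $U=U_F$ gives (a). Hence the number-conserving products act irreducibly on the degree-$N$ part of ${\cal M}(U_F)$ whenever that part is nonzero. These actions are inequivalent for $F\neq F'$. Otherwise the graph of an equivalence would generate a stable subspace of ${\cal M}(U_F\oplus U_{F'})$ whose degree-$N$ part is that graph, contrary to the Proposition. The density theorem for inequivalent irreducible modules now gives (b). By (b), an operator as in (c) acts by a matrix $t_{N,F}$ on the label $F_z$. Since $\Theta^\dagger$ is injective, $t_{N+4,F}=t_{N,F}$ whenever $M_N(F)\neq0$, which is (c).

To prove the Proposition, let $\Pi$ be the orthogonal projection onto ${\cal M}'$. It preserves the degree and commutes with $\Theta$ and $\Theta^\dagger$. Adding many quartets drives any state toward condensates in the ``cat'' spinor $|f\rangle+|{-f}\rangle$ and its rotations. This allows $\Pi$ to be studied by Taylor expansion about that spinor. We shall find that $\Pi$ commutes with every singlet whose particle number is divisible by 4. It will follow that the values $\psi(z)$, $\psi\in{\cal M}'$, fill a subspace $U'$ that is the same for all generic $z$.

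\bigskip
{\em (I.2) Expansion about the Cat Spinor}:
Let $e_m$ be the unit vectors of $V$, and put $v=e_f+e_{-f}$. Let $Z$ be the set obtained from $v/\sqrt2$ by rotations and phases. We call the indices $|m|\leq f-2$ \emph{inner} and the other four \emph{outer}. The \emph{slice} consists of the points $z=v+w$, where $w$ has only inner components. We write $u_m=w_mw_{-m}$, and $O(k)$ for terms of degree at least $k$ in $w$. A tilde denotes the mirror image under $z_m\leftrightarrow z_{-m}$. The \emph{index sum} of a monomial is the sum of the subscripts of its factors. Put $\epsilon=1$ for integer $f$ and $\epsilon=2$ for half-integer $f$. The first two properties are these.

\medskip\noindent
{\bf (A)} On the unit sphere, $|p(z)|\leq p_*-c\,d(z)^2$ for some $c>0$. Here $p_*=p(v/\sqrt2)$, and $d(z)$ is the distance to $Z$.

\medskip\noindent
{\bf (B)} Give $z_{\pm f}$ grade 0, the inner variables grade 1, and $z_{\pm(f-1)}$ grade 2. Then
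\begin{equation}
p=p_0\,z_fz_{-f}\,(z_fz_{-f}+\ell)+p',\qquad \ell=\sum_{m\ {\rm inner}}k_mz_mz_{-m},
\label{expand}
\end{equation}
where $p_0>0$, $k_m=k_{-m}$, and the numbers $|k_m|$ with $m\geq0$ are distinct and lie in $(0,1)$. Every monomial of $p'$ has grade at least $2+\epsilon$, and at least 4 if it contains $z_{f-1}$ or $z_{1-f}$.
\medskip

On the slice, therefore, $p=p_0(1+\ell)+p_3+p_4$ with $p_j$ homogeneous of degree $j$ in $w$.

For a homogeneous $\psi$, let $\ord\psi$ be the lowest degree that occurs in $\psi(v+w)$. The vectors $v$ and $J_av$ span the outer directions. Hence $(\lambda,g,w)\mapsto\lambda g(v+w)$, with $g\in SL(2,\mathbb C)$, gives local coordinates at $v$. It follows that $\ord\psi$ is the order of vanishing of $\psi$ at every point of $Z$. In particular it is finite for $\psi\neq0$.

\medskip\noindent
{\bf Lemma 1.} $\ord\Pi\psi\geq\ord\psi$.

\smallskip\noindent
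{\em Proof.} In each degree, the Fock norm is proportional to the $L^2$ norm on the unit sphere. Since $p^n\Pi\psi=\Pi p^n\psi$, the integrals
\[
I_n(\psi)=\int_{\|z\|=1}|p/p_*|^{2n}\,\|\psi(z)\|^2
\]
satisfy $I_n(\Pi\psi)\leq I_n(\psi)$. By (A), the region outside a tube around $Z$ contributes an exponentially small amount.

The integrand is invariant under rotations and phases. The integral over the tube thus reduces to an integral over the normal coordinates $x\in\mathbb R^q$ at one point of $Z$, with a smooth positive density. By (A) and smoothness, $|p/p_*|^{2n}$ lies between two Gaussians $e^{-c'n|x|^2}$ and $e^{-c''n|x|^2}$. For $\psi\neq0$, the function $\|\psi\|^2$ begins with a nonzero, nonnegative form of degree $2\ord\psi$ in $x$. Rescaling $x$ by $\sqrt n$ shows that $n^{\ord\psi+q/2}I_n(\psi)$ stays between two positive constants. Comparing exponents proves the lemma. $\square$

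\bigskip
{\em (I.3) Singlets that Commute with $\Pi$}:
Let ${\cal O}$ be the algebra of fractions $r/p^k$, where $r$ is a singlet of degree $4k$. It acts on the fractions $\psi/p^k$ with $\psi\in{\cal M}(U)$ of degree $\nu+4k$. Both $\Pi$ and $\ord$ extend to these fractions, and Lemma 1 remains true. Let ${\cal B}\subset{\cal O}$ be the subalgebra that commutes with $\Pi$. Let $L$ be the span of the lowest-order terms of the elements of ${\cal B}$ on the slice. It is a graded subalgebra of $\mathbb C[w]$, and each of its nonzero homogeneous elements is the lowest-order term of an element of ${\cal B}$.

We obtain elements of ${\cal B}$ from a quartic version of the gradient products used in Ref.~\cite{MR}. Let $P$ be the symmetric four-linear form with $P(\xi,\xi,\xi,\xi)=p(\xi)$. For polynomials $r_i$,
\[
[[[[\Theta,r_1],r_2],r_3],r_4]=24\,P(\nabla r_1,\nabla r_2,\nabla r_3,\nabla r_4).
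\]
If the $r_i$ are singlets that commute with $\Pi$, so is the right side. Put $\eta=\nabla p/(2p)$. By the quotient rule and multilinearity,
\begin{equation}
\{b_1,\dots,b_j\}=p\cdot P(\nabla b_1,\dots,\nabla b_j,\eta,\dots,\eta)
\label{bracket}
\end{equation}
belongs to ${\cal B}$ for $0\leq j\leq4$ and $b_1,\dots,b_j\in{\cal B}$.

To evaluate eq.~(\ref{bracket}) we need the outer components of a gradient $\xi=\nabla r$ on the slice. Rotational invariance of $r$ gives
\begin{align}
f(\xi_f-\xi_{-f})&=-\sum_{m\ {\rm inner}}m\,w_m\xi_m,\label{rot3}\\
c_f\,\xi_{f-1}&=-\sum_{m=3-f}^{f-2}c_mw_m\xi_{m-1}-c_{2-f}\,w_{2-f}\,\xi_{1-f},\label{rotm}
\end{align}
together with the mirror image of eq.~(\ref{rotm}). For $r\in{\cal O}$, Euler's relation adds $\xi_f+\xi_{-f}=-\sum w_m\xi_m$. So if $r\in{\cal O}$ has order $k\geq1$, the inner components of $\xi$ are $O(k-1)$ and the outer ones are $O(k)$.

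\medskip\noindent
{\bf Lemma 2.} {\em (i) For each inner $m\geq0$, ${\cal B}$ contains an element $\hat u_m=u_m+O(2+\epsilon)$.

(ii) Grade polynomials by their degree in each pair $\{w_m,w_{-m}\}$ separately. Then $L$ contains the multihomogeneous components of its elements. If $\beta,\beta'\in L$ and $n>0$ is inner, then $\partial_n\beta\,\partial_{-n}\beta'+\partial_{-n}\beta\,\partial_n\beta'\in L$.

(iii) $p_3,p_4\in L$.}

\smallskip\noindent
{\em Proof.} By (B), on the slice
\[
\eta_{\pm f}=1-\tfrac12\ell+O(2+\epsilon),\qquad \eta_{\pm(f-1)}=O(2),\qquad \eta_m=k_mw_{-m}+O(1+\epsilon)
\]
for inner $m$. Substituting these in eq.~(\ref{expand}) gives the bracket with $j=0$,
\begin{equation}
p\cdot p(\eta)=p_0^2\Big[1-\sum_{m\ {\rm inner}} k_m(1-k_m^2)\,u_m\Big]+O(2+\epsilon).
\label{h}
\end{equation}
In the same way, $(\partial_{\pm f}p)(\eta)=2p_0+O(2)$, $(\partial_{\pm(f-1)}p)(\eta)=O(2)$, and $(\partial_mp)(\eta)=2p_0k_m^2w_m+O(1+\epsilon)$. For $b\in{\cal B}$ of order 2, Euler's relation then gives
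\[
\{b\}=\tfrac12p_0^2\sum_{m\ {\rm inner}}(k_m^2-1)\,w_m\partial_mb+O(2+\epsilon).
\]
Thus $b\mapsto\{b\}$ multiplies the $u_m$, $m\geq0$, by distinct numbers. Subtract the constant from eq.~(\ref{h}) and apply this map repeatedly. Every $u_m$ occurs in eq.~(\ref{h}), so a Vandermonde determinant gives (i).

Now let the $b_i$ have lowest-order terms $\beta_i$ of positive degree. Then $\{b_1,\dots,b_j\}$ equals $p_0P(\nabla\beta_1,\dots,\nabla\beta_j,v,\dots,v)$ plus terms of higher degree. Here the gradients $\nabla\beta_i$ have only inner components. For $j=2$ this shows that $L$ is closed under
\[
(\beta,\beta')\mapsto\sum_{m\ {\rm inner}}k_m\,\partial_m\beta\,\partial_{-m}\beta'.
\]
Taking $\beta'=u_m$, we see that $L$ is preserved by each operator $w_m\partial_m+w_{-m}\partial_{-m}$. It therefore contains the multihomogeneous components of its elements. For multihomogeneous $\beta$ and $\beta'$, terms of the last sum with different $|m|$ have different multidegrees. This proves (ii).

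Finally take $j=3,4$ and all $\beta_i=\frac12\sum_{m\ {\rm inner}} u_m$. We obtain nonzero multiples of $\tilde p_3$ and $\tilde p_4$. Up to a fourth root of unity, the mirror is the rotation by $\pi$ about the 1-axis, so $\tilde p=p$. This proves (iii). $\square$
\medskip

The third property says that $L$ is large.

\medskip\noindent
{\bf (C)} There is a nonempty set $S$ of monomials in $w$ such that:
\begin{enumerate}
\item $\mu+\tilde\mu\in L$ for every $\mu\in S$;
\item for some fixed $n>0$, the exponents of $w_n$ and $w_{-n}$ differ in every $\mu\in S$;
\item the equations $t_mt_{-m}=1$ ($m$ inner) and $\mu(t)=1$ ($\mu\in S$) have at most $2f$ solutions $t$.
\end{enumerate}

\noindent
{\bf Lemma 3.} {\em The lowest-order term of any $r\in{\cal O}$ is a ratio of two elements of $L$.}

\smallskip\noindent
{\em Proof.} Elements of ${\cal O}$ are unchanged by rotations and by rescaling of $z$. The rotation by $\pi/f$ about the 3-axis, combined with a phase, fixes $v$ and sends $w_m$ to $e^{i\pi(m-f)/f}w_m$. Since $f-2$ and $f-3$ are inner, it generates a group $K$ of order $2f$. All lowest-order terms are invariant under $K$ and under the mirror. It suffices to show that every rational function with these symmetries lies in the fraction field ${\mathbb L}$ of $L$.

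By (C1), the elements of $K$ solve the equations in (C3), so they are all the solutions. By duality between lattices and groups of diagonal matrices, every $K$-invariant Laurent monomial is then a product of integer powers of the $u_m$ and the $\mu\in S$. These monomials therefore generate the field of $K$-invariant rational functions.

Put $D_\pm=w_n\partial_n\pm w_{-n}\partial_{-n}$. For $\beta,\beta'\in L$, Lemma 2 shows that
\[
(D_-\beta)(D_-\beta')=(D_+\beta)(D_+\beta')-2u_n(\partial_n\beta\,\partial_{-n}\beta'+\partial_{-n}\beta\,\partial_n\beta')
\]
lies in $L$. By (C2), $D_-(\mu+\tilde\mu)$ is a nonzero multiple of $\mu-\tilde\mu$. Hence $(\mu-\tilde\mu)(\mu'-\tilde\mu')\in L$ for all $\mu,\mu'\in S$.

Fix one difference $\delta=\mu-\tilde\mu$. Then ${\mathbb L}+{\mathbb L}\delta$ is a field that contains all the $u_m$ and all of $S$. So it contains every $K$-invariant rational function. Since $\tilde\delta=-\delta$, the mirror-invariant ones lie in ${\mathbb L}$. $\square$

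\medskip\noindent
{\bf Lemma 4.} {\em $\Pi$ commutes with every singlet of degree divisible by 4.}

\smallskip\noindent
{\em Proof.} We must show that ${\cal B}={\cal O}$. Suppose that $[\Pi,r]\psi\neq0$ for some $r\in{\cal O}$ and some fraction $\psi$. By Lemma 1, the integer
\[
\kappa(r,\psi)=\ord([\Pi,r]\psi)-\ord r-\ord\psi
\]
is nonnegative. Choose the pair that makes it smallest. By Lemma 3, after taking homogeneous components, there are nonzero $a,b\in{\cal B}$ such that $br$ and $a$ have the same lowest-order term. Then $r'=br-a$ has $\ord r'>\ord b+\ord r$, while $[\Pi,r']\psi=b\,[\Pi,r]\psi\neq0$. So $\kappa(r',\psi)<\kappa(r,\psi)$, a contradiction. $\square$

\bigskip
{\em (I.4) From the Singlets to All Values of $F$}:
For $z\in V$ define
\begin{gather*}
E(z)=\{\psi(z):\psi\in{\cal M}'\},\qquad H_z=\{\xi:\ \xi\cdot J_az=0,\ a=1,2,3\},\\
X_z={\rm span}\{(\nabla p)(\xi):\xi\in H_z\},
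\end{gather*}
where the dot product is bilinear. On the dense open set where its dimension is largest, $E$ is a holomorphic map into a Grassmannian of $U$.

Let $r_1,r_2,r_3$ be singlets with degrees divisible by 4. By Lemma 4, ${\cal M}'$ is preserved by
\[
[[[\Theta,r_1],r_2],r_3]=24\,P(\nabla r_1,\nabla r_2,\nabla r_3,\partial)+\text{(a scalar function)}.
\]
So the derivative of $E$ vanishes along the vector field on the right. The proof of Lemma 3 shows that $L$ has transcendence degree $2f-3$. Together with $p$, this gives $2f-2$ singlets of degrees divisible by 4 whose gradients are independent at generic $z$. These gradients span $H_z$, which has dimension $2f-2$. Hence, at generic $z$, the derivative of $E$ vanishes along all of $X_z$.

The space $H_v$ is spanned by $v$ and the inner directions. So $\dim X_v$ is the number of linearly independent functions among the $2f+1$ partial derivatives of $p$ on the slice. The function $(\partial_f+\partial_{-f})p$ begins with a nonzero constant. For inner $m$, $\partial_mp$ begins with $2p_0k_mw_{-m}$. By eq.~(\ref{rotm}),
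\[
\partial_{f-1}p=-\frac{2p_0}{c_f}\sum_{m=3-f}^{f-2}c_mk_{m-1}w_mw_{1-m}+O(3).
\]
In this sum $w_{f-2}w_{3-f}$ has coefficient $c_{f-2}(k_{f-3}+k_{f-2})\neq0$ if $f\geq3$, and $c_{1/2}k_{1/2}\neq0$ if $f=5/2$. So $\partial_{f-1}p$ and its mirror image begin with nonzero quadratic forms, of index sums $1$ and $-1$. We have found $2f$ independent functions. Since $H_z$ varies holomorphically near $v$,
\begin{equation}
\dim X_z\geq\dim X_v\geq2f\qquad\text{for $z$ near $v$.}
\label{dimX}
\end{equation}
The last property concerns the one remaining direction.

\medskip\noindent
{\bf (D)} For $z$ near $v$, $X_z=V$ if $f$ is an integer, and $X_z=\{z':(z,z')=0\}$ if $f$ is a half-integer.
\medskip

In both cases $E$ is constant on some nonempty open set. For integer $f$ this is immediate. For half-integer $f$, a nonconstant local coordinate of $E$ would have a differential proportional to the one-form $\omega=(z,dz)$. This would force $\omega\wedge d\omega=0$ on an open set. That is impossible, because $d\omega$ is nondegenerate and $\dim V\geq4$.

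Let $U'$ be this constant value of $E$. Every $\psi\in{\cal M}'$ takes values in $U'$ on an open set, and hence everywhere. So $U'$ is the span of all the values, it is rotationally invariant, and ${\cal M}'\subset{\cal M}(U')$.

Conversely, assume $U'\neq0$ and choose homogeneous $\psi_1,\dots,\psi_s\in{\cal M}'$ whose values at some point form a basis of $U'$. For homogeneous $\chi\in{\cal M}(U')$, Cramer's rule gives $\Delta\chi=\sum_i\Delta_i\psi_i$. The determinants $\Delta\neq0$ and $\Delta_i$ are singlets, and their degrees agree modulo 4. Applying Lemma 4 to $\Delta^4\chi=\sum_i\Delta^3\Delta_i\psi_i$ gives $\Delta^4(1-\Pi)\chi=0$. Thus $\chi\in{\cal M}'$. This proves the Proposition, given (A)--(D).

\bigskip
{\em (II) Integer Spins $f\geq3$}:
The matrix $T_{ab}(z)=(z,J_aJ_bz)$ is symmetric, because $(z,J_cz)=0$. In spherical components,
\begin{equation}
p=T_{33}^2+\tfrac12(T_{11}+T_{22})^2+2(z,J_+J_3z)(z,J_-J_3z)+\tfrac12A\tilde A,
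\label{pint}
\end{equation}
where
\begin{gather*}
T_{33}=\sum_m(-1)^{f-m}m^2z_mz_{-m},\qquad T_{11}+T_{22}=f(f+1)(z,z)-T_{33},\\
A=(z,J_-^2z)=\sum_m(-1)^{f-m}c_mc_{m-1}z_mz_{2-m}.
\end{gather*}

{\em Property (A)}: Call $x\in V$ real if $\bar x_m=(-1)^{f-m}x_{-m}$. For such $x$, $T_{ab}(x)=\langle x|J_aJ_b|x\rangle$ is real and positive semidefinite. Take a real unit vector $x$, and rotate it so that $T$ is diagonal with $T_{33}$ largest. Put
\[
s=f^2-T_{33}=\sum_m(f^2-m^2)|x_m|^2,\qquad \tau=T_{11}-T_{22}.
\]
Then $0\leq s\leq f(2f-1)/3$ and $T_{11}+T_{22}=f+s$. With $p_*=f^4+f^2/2$ we find
\begin{equation}
2\,[p_*-p(x)]=s(4f^2-2f-3s)-\tau^2 .
\label{gap}
\end{equation}
Write $x=x'+x''$, where $x'$ contains the components $m=\pm f$. Then $\|x''\|^2\leq s/(2f-1)$. Since $|x_f|=|x_{-f}|$, we also have $d(x)^2\leq2\|x''\|^2$. So it is enough to bound eq.~(\ref{gap}) below by a positive multiple of $s$.

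For $s\geq1/2$, use $|\tau|\leq f+s$. The right side of eq.~(\ref{gap}) is then at least $4f(f-1)s-4s^2-f^2$. This function is concave. Its values at the two ends of the interval are $f^2-2f-1$ and $f^2[4(2f-1)(f-2)-9]/9$, both positive for $f\geq3$.

For $s\leq1/2$, write $\tau=\langle x|Q|x\rangle$ with $Q=J_1^2-J_2^2$, so that $\|Q\|\leq f^2$. The vector $Qx'$ has components only at $m=\pm(f-2)$, and its norm is at most $\sqrt{f(2f-1)}$. These components of $x$ have total squared norm at most $s/(4f-4)$. Hence
\[
|\tau|\leq\sqrt{\frac{f(2f-1)s}{f-1}}+\frac{f^2s}{2f-1}\leq f\sqrt s+\tfrac12f\sqrt s .
\]
The right side of eq.~(\ref{gap}) is then at least $s(\frac74f^2-2f-\frac32)$, and the bracket is positive. This proves (A) for real vectors.

For a general unit vector, choose the phase so that $p(z)\geq0$, and write $z=x+iy$ with $x,y$ real. After multiplying by $i$ if necessary, $\|x\|\geq\|y\|$. We have ${\rm Re}\,T(z)=T(x)-T(y)$ and ${\rm tr}\,T(x)T(y)\geq0$. Therefore
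\[
p(z)\leq{\rm tr}\,[T(x)-T(y)]^2\leq p(x)+p(y)\leq p_*-p_*\|y\|^2-\tfrac14c\,d(x/\|x\|)^2 .
\]
Since $d(z)\leq d(x/\|x\|)+\sqrt2\,\|y\|$, (A) follows.

{\em Property (B)}: The terms of $T_{33}$ and $T_{11}+T_{22}$ have grades 0, 2 and 4, and only the last contain $z_{\pm(f-1)}$. The terms of $(z,J_\pm J_3z)$ have grade at least 2. In $A$, the term $4\sqrt{f(2f-1)}\,z_fz_{2-f}$ has grade 1, the term in $z_{f-1}z_{3-f}$ has grade 3, and the others have grade 2. So eq.~(\ref{pint}) has the form (\ref{expand}), with $p_0=4f^4+2f^2$ and
\[
k_m=(-1)^{f-m}\,\frac{(2f-1)(m^2+2\delta_{|m|,f-2})+f(f+1)}{(2f-1)f^2+f(f+1)} .
\]
The $|k_m|$ are positive and increase strictly with $|m|$. They are less than 1 because $(f-2)^2+2<f^2$.

{\em Property (C)}: Only $A\tilde A$ contributes to $p_3$:
\[
p_3=c_fc_{f-1}\,w_{f-2}\sum_{m=4-f}^{f-2}(-1)^{f-m}c_mc_{m-1}w_mw_{2-m}+\text{mirror image}.
\]
The terms $m$ and $2-m$ are equal, and the terms with $1\leq m\leq f-2$ have distinct multidegrees. By Lemma 2, (C1) holds for
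\[
S=\{w_{f-2}\,w_m\,w_{2-m}:\ 1\leq m\leq f-2\}.
\]
Each of these monomials contains $w_{f-2}$ but not $w_{2-f}$, which gives (C2). The equations in (C3) imply $t_0=\pm1$, $t_1^2t_{f-2}=1$, and $t_m=t_1^2t_{m-2}$ for $2\leq m\leq f-2$. Hence $t_m=t_0^{m+1}t_1^m$ and $t_0^{f-1}t_1^f=1$. There are at most $2f$ solutions.

{\em Property (D)}: The monomials of $\ell$ have index sum 0, and those of $p_3$ have index sum $\pm f$. By eq.~(\ref{rot3}), $(\partial_f-\partial_{-f})p$ therefore begins with a nonzero cubic form. It is independent of the $2f$ functions found in (I.4). So $X_v=V$, and (D) follows from eq.~(\ref{dimX}).

\bigskip
{\em (III) Half-Integer Spins $f\geq5/2$}:
Here eq.~(\ref{quartet}) reads $p=A_0^2-A_1\tilde A_1$, with
\[
A_0=-(z,J_3z)=\sum_m(-1)^{f-|m|}|m|\,z_mz_{-m},\qquad
A_1=(z,J_-z)=\sum_m(-1)^{f-m}c_mz_mz_{1-m}.
\]
In $A_1$ the terms $m$ and $1-m$ are equal. This case is more delicate, because $p_3=0$ and (C) requires an expansion to fifth order.

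{\em Property (A)}: Let $z$ be a unit vector, with its phase chosen so that $p(z)\geq0$. Then $p(z)$ is at most the squared length of the real vector ${\rm Re}\,(z,J_az)$. Rotate this vector onto the negative 3-axis, so that $p(z)\leq({\rm Re}\,A_0)^2$ and ${\rm Re}\,A_0\geq0$. The real quadratic form ${\rm Re}\,A_0$ has eigenvalues $\pm|m|$. Its unit eigenvectors with eigenvalue $f$ have $|z_f|=|z_{-f}|=1/\sqrt2$, so they lie in $Z$. The next eigenvalue is $f-1$. Hence ${\rm Re}\,A_0\leq f-\frac12d(z)^2$, and $p(z)\leq f^2-\frac12f\,d(z)^2$. This is (A), with $p_*=f^2$.

{\em Property (B)}: The terms of $A_0$ have grades 0, 2 and 4, and only the last contains $z_{\pm(f-1)}$. The terms of $A_1$ have grade at least 2. So (B) holds with $p_0=4f^2$ and $k_m=(-1)^{f-|m|}|m|/f$.

{\em Property (C)}: For $3/2\leq m\leq f-2$, put $\mu_m=w_mw_{1-m}w_{-1/2}^2$. This monomial does not occur in $A_0^2$. It splits in only one way into two pairs with index sums $1$ and $-1$, so its coefficient in $p_4$ is nonzero. The only other monomial with the same multidegree and index sum 0 is $\tilde\mu_m$. By Lemma 2, $\mu_m+\tilde\mu_m\in L$.

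We also need a monomial with index sum $f$. Let $b=\sum_{m>0}\alpha_m\hat u_m$ with free parameters $\alpha_m=\alpha_{-m}$, and put $\xi=\nabla b$. The coefficient of each monomial in the $\alpha_m$ in $\{b,b,b,b\}=p\cdot p(\xi)$ belongs to ${\cal B}$. Since $\epsilon=2$, the inner components are $\xi_m=\alpha_mw_{-m}+O(3)$. The outer components are $O(2)$, and $p=p_0+O(2)$.

The bracket thus begins in degree 4, with $p_0$ times $p_4$ evaluated at the point $(\alpha_mw_m)$. Its part of degree 5 comes from the monomials of $p$ with exactly one outer factor. These arise only from the term $-2c_{f-1}z_{f-1}z_{2-f}$ of $A_1$ and from its mirror image. By eq.~(\ref{rotm}), the part of degree 5 is
\begin{equation}
-\frac{2p_0c_{f-1}}{c_f}\,\alpha_{f-2}w_{f-2}
\Big(\sum_mc_m\alpha_{1-m}w_mw_{1-m}\Big)
\Big(\sum_m(-1)^{f-m}c_m\alpha_m\alpha_{1-m}w_mw_{1-m}\Big)
\label{five}
\end{equation}
plus its mirror image. Both sums run over $3-f\leq m\leq f-2$.

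Take the coefficient of $\alpha_{f-2}^2\alpha_{1/2}^2$. Its part of degree 4 has index sum 0, so it is a multiple of $u_{f-2}u_{1/2}$. Subtracting the same multiple of $\hat u_{f-2}\hat u_{1/2}=u_{f-2}u_{1/2}+O(6)$ removes this part and leaves the part of degree 5 unchanged. The latter therefore lies in $L$. Up to a nonzero constant, the coefficient of $\alpha_{f-2}^2\alpha_{1/2}^2$ in eq.~(\ref{five}) is
\[
\begin{array}{ll}
w_{1/2}^5 & \quad(f=5/2),\\[2pt]
c_{1/2}\,w_{3/2}^2w_{-1/2}w_{1/2}^2+2c_{3/2}\,w_{3/2}^3w_{-1/2}^2 & \quad(f=7/2),\\[2pt]
w_{f-2}^2w_{3-f}w_{1/2}^2 & \quad(f\geq9/2).
\end{array}
\]
For $f=7/2$ the two terms have different multidegrees. So in every case $\mu_*+\tilde\mu_*\in L$, where $\mu_*=w_{f-2}^2w_{3-f}w_{1/2}^2$.

Let $S$ consist of $\mu_*$ and the $\mu_m$. Then (C1) holds, and (C2) holds with $n=1/2$. The equations $\mu_m(t)=1$ give $t_m=t_{1/2}^2t_{m-1}$, so that $t_m=t_{1/2}^{2m}$ for all inner $m$. Since $\mu_*$ has index sum $f$, it then gives $t_{1/2}^{2f}=1$. This is (C3).

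{\em Property (D)}: Write $(z,z')=z\cdot Cz'$. Then $C^2=-1$, the matrices $CJ_a$ are symmetric, and $J_a^T=\pm J_a$. So $(\nabla p)(\xi)=4\sum_a(\xi,J_a\xi)\,CJ_a\xi$. For $\xi\in H_z$ we have $(z,CJ_a\xi)=\mp\,\xi\cdot J_az=0$. Hence $X_z$ lies in the hyperplane $(z,z')=0$, and by eq.~(\ref{dimX}) it fills that hyperplane. This completes the proof of the Theorem.

\bigskip
{\em (IV) The Form of the Eigenstates}:
Part (a) needs one starting state for each $F$ and $\nu$. Such a state exists whenever the necessary condition $2F\equiv2f\nu\pmod2$ holds. Indeed, a generic binary form of degree at least 5 has a closed $SL(2,\mathbb C)$ orbit, and no nontrivial M\"obius transformation permutes its roots~\cite{PV}. Let $\mathbb Z_4$ act on $V$ by powers of $i$. The orbit of this form under $SL(2,\mathbb C)\times\mathbb Z_4$ is then a closed copy of that group divided by the element $(-1,(-1)^{2f})$. Every irreducible representation of the quotient group occurs in the regular functions on this orbit, and hence in the polynomials on $V$.

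For integer $f$, we can therefore fix a singlet $\Lambda^\dagger$ with odd $N$ and a unit $\Gamma^\dagger$ with $F=F_z=1$. For half-integer $f$, fix a singlet $\Lambda^\dagger$ with $N\equiv2\pmod4$ and a unit $\Gamma^\dagger$ with $F=F_z=1/2$. Any choice will do. By (a), every maximum spin state has the form
\begin{equation}
|F,F\rangle=\sum_{j=0}^{3}W_j(\Theta,\Theta^\dagger)\,\Lambda^{\dagger j}\,\Gamma^{\dagger n}\,|{\rm vac}\rangle ,
\label{final}
\end{equation}
where the $W_j$ are noncommutative polynomials. Here $n=F$ for integer $f$ and $n=2F$ for half-integer $f$.

{\em Spin-5/2 Bosons}: One may take the 18-particle singlet for $\Lambda$ and the five-particle spin-1/2 unit for $\Gamma$. Together with $\Theta$ they replace the 23 building units.

{\em Spin-3 Bosons}: One may take the 15-particle singlet of Ref.~\cite{HoYin} for $\Lambda$ and the three-particle spin-1 unit for $\Gamma$. Together with $\Theta$ they replace the 26 building units. Eq.~(\ref{final}) covers all magnetic sectors, whose constraints were not analyzed in Ref.~\cite{HoYin}.

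{\em Other units}: The Theorem also holds for almost every singlet quartet. For fixed $N$, (b) is implied by the nonvanishing of a determinant that is polynomial in the real and imaginary parts of the coefficients of $\Theta$. This determinant can be chosen to be nonzero for eq.~(\ref{quartet}). So outside a set of measure zero, (b) holds for all $N$, and (c) follows as before. A nonzero stable subspace of ${\cal H}_{F,\nu}$ then contains all states with large $N$. Its orthogonal complement is stable too, and so must vanish. This gives (a).

No singlet with fewer than four particles can replace $\Theta$ when $f$ is a half-integer or an odd integer. In the first case no such singlet exists. In the second there is only the pair $(z,z)$. From the vacuum it generates only its own powers, and by (B) the quartet $p$ is not proportional to $(z,z)^2$. The condition $f\geq5/2$ cannot be dropped either, since for $f=2$ the only singlet quartet is the square of the pair.

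\bigskip
To summarize, for every $f\geq5/2$ the creation and annihilation of one explicit quartet connect all eigenstates that are not distinguished by $F$, $F_z$ or $N$ modulo 4. Three units then give all the eigenstates, whereas creation alone requires a number that grows faster than any power of $f$. Eq.~(\ref{final}) provides a spanning set, and we have not bounded the length of the products in it. A basis for given $N$ and $F$ is obtained by applying products of increasing length until the rank reaches the number $M_N(F)$ given by the generating function of Ho and Yin. The Theorem guarantees that this procedure ends.

\end{document}
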